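\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\nTB}{\textsc{Electre Tri}-nB}

\title{The cost of eliciting \nTB{}\\ and related sorting models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\nTB{}, the decomposable model and the decision rule model all describe the monotone partitions of a product of chains. Checking a proposed partition takes $s$ assignment questions, where $s$ is the number of minimally acceptable and maximally unacceptable alternatives. We study the cost of eliciting a partition from scratch. We first refine Dedekind's problem: if the scales have $M$ steps in all, there are only $(sM)^{O(s)}$ partitions with a given value of $s$, whatever the number of criteria. We deduce a deterministic strategy that elicits every partition with $O(s\log(sM))$ questions. When no two levels of a scale are equivalent, this is $O(s\log s)$, which is optimal; the classical bound is quadratic. We then show that the factor $\log s$ cannot be replaced by any power of $\log M$. In particular, the competitive ratio for learning monotone Boolean functions of $n$ variables is $\Omega(\sqrt{n/\log n})$. The previous lower bound was logarithmic.
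\end{abstract}

\section{Introduction}

\nTB{} \citep{Fernandez} sorts alternatives into ordered categories by comparing them with sets of limiting profiles. \citet{BMP} showed that its pseudo-conjunctive version, with no bound on the number of profiles, produces exactly the partitions that respect dominance. It therefore coincides with the decomposable model of \citet{Goldstein} and with the model based on ``at least'' decision rules.

With so general a model, the main difficulty is to find out which partition the decision maker has in mind. \citet[Sect.~2.2.2]{BMP} consider an analyst who is given the right model by an oracle and only has to check it. This analyst must ask the decision maker to assign each minimally acceptable and each maximally unacceptable alternative. We call these alternatives the \emph{boundary} of the partition and denote their number by $s$.

In practice there is no oracle, and two questions arise. How many assignment questions are then needed? And how many partitions have a boundary of a given size? The first question has been studied in the theory of monotone Boolean functions since \citet{Gainanov}. The second refines Dedekind's problem, which \citet[Sect.~6.3]{BMP} raise for products of chains.

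Our main findings are as follows. Let $M$ be the total number of steps between consecutive levels of the scales.
\begin{enumerate}
\item The number of monotone partitions with boundary size $s$ is at most $(sM)^{O(s)}$ (Theorem~\ref{th:count}). The constant in the exponent does not depend on the number of criteria.
\item A deterministic strategy, which is not told $s$, elicits every monotone partition with $O(s\log(sM))$ questions (Theorem~\ref{th:upper}). Under the convention of \citet{BMP} that equivalent levels are merged, the cost of elicitation as a function of $s$ is $\Theta(s\log s)$ (Corollary~\ref{cor:exact}).
\item With $n$ criteria, every strategy, even a randomized one, asks $\Omega(s\sqrt{n/\log n})$ questions on some partition (Theorem~\ref{th:lower}). Hence the dependence on $\log s$ in the second result cannot be removed.
\end{enumerate}

Section~\ref{se:def} defines the problem, recalls earlier results and gives an example. Section~\ref{se:frame} sets up our tools. The three theorems are proved in Section~\ref{se:main} and complemented in Section~\ref{se:ext}. Section~\ref{se:disc} discusses what remains open.

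\section{Elicitation: definitions and examples}\label{se:def}

\subsection{Partitions and strategies}

Let $N=\{1,\dots,n\}$ be the set of criteria and $X=\prod_{i\in N}X_i$ the set of alternatives, with $X_i=\{0,1,\dots,m_i\}$ and $m_i\ge1$. The dominance relation $\ge$ is the componentwise order on $X$. We write $(a,x_{-i})$ for the alternative $x$ with its $i$th component changed to $a$. A \emph{step} is a pair $(i,a)$ with $1\le a\le m_i$, so that there are $M=\sum_i m_i$ steps. We write $\log$ for the logarithm in base~2.

A partition $\langle\A,\U\rangle$ of $X$ into acceptable and unacceptable alternatives is \emph{monotone} if $x\in\A$ and $y\ge x$ imply $y\in\A$. We identify the partition with $\A$ and allow either category to be empty. Its \emph{boundary} and \emph{boundary size} are
\[
\partial\A=\Min(\A)\cup\Max(\U),\qquad s(\A)=|\partial\A|.
\]
The set $\Min(\A)$ is the set of limiting profiles in the unanimous \nTB{} representation of the partition \citep[Sect.~4.3]{BMP}. The step $(i,a)$ is \emph{influential} if $(a,x_{-i})\in\A$ and $(a-1,x_{-i})\in\U$ for some $x$. All steps are influential exactly when no two levels of a scale are equivalent.

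A \emph{question} asks for the category of one alternative. A \emph{strategy} chooses each question in the light of the previous answers, and stops when a single monotone partition is compatible with them. A strategy may toss coins, in which case we count its expected number of questions.

Moving a boundary element to the other category gives another monotone partition. Hence every strategy must ask about every element of $\partial\A$. Conversely, these $s(\A)$ answers determine $\A$. The \emph{competitive ratio} of a strategy is the maximum, over all $\A$, of its number of questions divided by $s(\A)$.

\subsection{Earlier results}

\citet{Hansel} found a strategy on $\{0,1\}^n$ that is optimal in the worst case over all partitions, and \citet{Alekseev} studied the same problem on products of chains. \citet{Torvik} considered the average case. \citet{Uyanik} developed both approaches for the noncompensatory sorting model. These two criteria do not reward a strategy for being fast on simple partitions: Hansel's strategy may ask exponentially many questions when $s=1$.

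The classical strategy whose cost depends on $s$ goes back to \citet{Gainanov}. Variants appear in data mining \citep{Gunopulos} and in the enumeration of Pareto fronts \citep{Ehlers}. One asks about a maximal alternative whose category is still unknown. If it is acceptable, one lowers its components one after the other, by dichotomy. This takes at most
\begin{equation}\label{eq:classical}
|\Min(\A)|\Big(1+\sum_{i\in N}\lceil\log(m_i+1)\rceil\Big)+|\Max(\U)|=O(s\log|X|)
\end{equation}
questions. \citet{Kurz} showed that the best deterministic competitive ratio on $\{0,1\}^n$ lies between $(1-o(1))\log n$ and $n$, and left this gap open.

On the counting side, \citet{KS} study the distribution of $|\Min(\A)|$ among monotone Boolean functions. For a prescribed boundary size, listing the boundary gives the bound $(2|X|)^s$. We know of no substantially better general bound in the literature.

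\subsection{An example}

\begin{example}\label{ex:list}
Let $X=\{0,1\}^n$ with $n\ge2$. A decision maker examines the criteria in an order $\sigma$ unknown to the analyst. Success on the first is enough for acceptance. Otherwise, failure on the second is a veto. Otherwise, success on the third is enough, and so on. Thus $\A$ is given by
\[
x_{\sigma(1)}\vee\big(x_{\sigma(2)}\wedge(x_{\sigma(3)}\vee\cdots)\big).
\]
For $n=4$ and the natural order, $\Min(\A)=\{1000,0110,0101\}$ and $\Max(\U)=\{0011,0100\}$.

Joining a new criterion by $\vee$ increases $|\Min(\A)|$ by one and leaves $|\Max(\U)|$ unchanged, and dually for $\wedge$. Hence $s=n+1$, and both sets have at least $n/2$ elements. The bound \eqref{eq:classical} is of order $s^2$, even if the roles of the categories are exchanged.

All steps are influential. When there are at least three criteria, the first is the only one that can decide the category by itself. By induction, $\A$ determines $\sigma$ up to the order of its last two criteria. There are thus $n!/2$ such partitions.
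\end{example}

\subsection{Goal of the paper}

The bound \eqref{eq:classical} pays for every component of every limiting profile. We shall see that, when the whole boundary is small, most of these components carry almost no information, and that they need not be asked for one by one. We shall also see how far this saving can go. Table~\ref{ta:results} compares our results with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Earlier & This paper\\
\midrule
Logarithm of the number of partitions & $O(s\log|X|)$ & $O(s\log(sM))$\\
Questions & $O(s\log|X|)$ & $O(s\log(sM))$\\
Questions, all steps influential & $O(s^2)$ & $\Theta(s\log s)$\\
Competitive ratio on $\{0,1\}^n$ & $\Omega(\log n)$ & $\Omega(\sqrt{n/\log n})$\\
\bottomrule
\end{tabular}
\caption{Bounds for monotone partitions with boundary size $s$.}\label{ta:results}
\end{table}

\section{Notation and framework}\label{se:frame}

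\subsection{Regions}

A \emph{region} is a set $G\subseteq X$ such that $x\le y\le z$ and $x,z\in G$ imply $y\in G$. A set $\A\subseteq G$ is \emph{monotone in $G$} if $x\in\A$, $y\in G$ and $y\ge x$ imply $y\in\A$. Its boundary in $G$ is
\[
\partial_G\A=\Min(\A)\cup\Max(G\setminus\A).
\]
For a region $H\subseteq G$, we abbreviate $\partial_H(\A\cap H)$ to $\partial_H\A$.

A boundary element $e$ \emph{settles} $x\in G$ if either $e\in\A$ and $x\ge e$, or $e\notin\A$ and $x\le e$. In that case $x$ and $e$ are in the same category. Every alternative in $G$ is settled by some boundary element.

\begin{lemma}\label{le:remove}
Let $\A$ be monotone in a region $G$ and let $K\subseteq\partial_G\A$. Let $G'$ be the set of alternatives in $G$ that are settled by no element of $K$. Then $G'$ is a region and $\partial_{G'}\A=\partial_G\A\setminus K$.
\end{lemma}

\begin{proof}
The set $G'$ is obtained from $G$ by removing an upward closed set and a downward closed set, so it is a region. No boundary element settles another one. Hence the elements of $\partial_G\A\setminus K$ lie in $G'$, where they remain boundary elements.

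Conversely, let $x\in\Min(\A\cap G')$ and take $e\in\Min(\A)$ with $e\le x$. Since $e$ settles $x$, we have $e\notin K$. Therefore $e\in G'$ and $x=e$. The case of $\Max(G'\setminus\A)$ is dual.
\end{proof}

\subsection{Two standard tools}

We shall use the weighted dichotomy of \citet{GM}, in the following form.

\begin{lemma}\label{le:GM}
Consider linearly ordered outcomes with positive weights $W_1,\dots,W_r$ of sum $W$. Using tests of the form ``is the outcome among the first $j$?'', one can identify the outcome in such a way that outcome $j$ requires at most $2+\log(W/W_j)$ tests.
\end{lemma}

For lower bounds, recall that distinguishing $F$ partitions takes at least $\log F$ questions on average. The next lemma is the usual refinement of this fact for answers that are mostly predictable. Entropy is measured with natural logarithms, and $\triangle$ is the symmetric difference.

\begin{lemma}\label{le:entropy}
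Let $\A$ be a random monotone partition with entropy $\operatorname{Ent}(\A)$. Let $\A_0\subseteq X$ be fixed and let $0<\theta<1$. The number $Q$ of questions asked by any strategy satisfies
\[
\operatorname{Ent}(\A)\le\E|\A\triangle\A_0|\,\ln\frac1\theta+\E Q\,\ln\frac1{1-\theta}.
\]
\end{lemma}

\begin{proof}
By averaging over its coins, we may suppose that the strategy is deterministic. We may also suppose that it never repeats a question. Run it with artificial answers, each of which disagrees with $\A_0$ independently with probability $\theta$. The complete run corresponding to a given partition $\B$ then occurs with probability at least
\[
g(\B)=\theta^{|\B\triangle\A_0|}(1-\theta)^{Q(\B)}.
\]
These events are disjoint for distinct partitions, so $\sum_{\B}g(\B)\le1$. Gibbs' inequality gives $\operatorname{Ent}(\A)\le\E\ln(1/g(\A))$.
\end{proof}

\section{Main results}\label{se:main}

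\subsection{Sweeping a region}

We describe a partition slice by slice, as in sequential methods for generating maximal independent sets \citep{LLR}. Each boundary element is described only in the first slice where it is needed.

\begin{definition}\label{def:sweep}
Let $\A$ be monotone in a nonempty region $G$ and let $i\in N$. A \emph{line} is a set of the form $\{(a,y_{-i}):a\in X_i\}$. The \emph{upward sweep} along criterion $i$ starts with $G_1=G$. As long as $G_j\ne\varnothing$, it proceeds as follows.
\begin{itemize}
\item Let $a_j=\min\{x_i:x\in G_j\}$ and $H_j=\{x\in G_j:x_i=a_j\}$.
\item For $y\in\Max(H_j\setminus\A)$, let $y^+$ be the greatest element of $G\setminus\A$ on the line through $y$.
\item Let $K_j=\Min(\A\cap H_j)\cup\{y^+:y\in\Max(H_j\setminus\A)\}$.
\item Let $G_{j+1}$ be the set of alternatives in $G_j$ settled by no element of $K_j$.
\end{itemize}
The \emph{downward sweep} is obtained by reversing all scales and exchanging the two categories.
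\end{definition}

\begin{lemma}\label{le:sweep}
The upward sweep stops after finitely many stages, say $r$. The sets $H_j$ are regions, $a_1<\dots<a_r$, and the following hold.
\begin{enumerate}
\item The sets $K_1,\dots,K_r$ partition $\partial_G\A$, and $|K_j|=|\partial_{H_j}\A|\ge1$.
\item An element $p\in\Min(\A)$ belongs to $K_j$ iff $p_i=a_j$.
\item If $q\in\Max(G\setminus\A)$, then $q_i+1\in\{a_2,\dots,a_r\}$ or $q$ is the greatest element of $G$ on its line.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose inductively that $G_j$ is a nonempty region and that
\[
\partial_{G_j}\A=\partial_G\A\setminus(K_1\cup\dots\cup K_{j-1}).
\]
The slice $H_j$ is a nonempty region and is downward closed in $G_j$. Hence $\Min(\A\cap H_j)\subseteq\partial_{G_j}\A$.

Let $y\in\Max(H_j\setminus\A)$ and take $q\in\Max(G_j\setminus\A)$ with $q\ge y$. The alternative $(a_j,q_{-i})$ lies between $y$ and $q$. It therefore belongs to $H_j\setminus\A$ and equals $y$. So $q$ is on the line through $y$. By the induction hypothesis, $q$ is maximal in $G\setminus\A$, so that $q=y^+$.

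Thus $K_j\subseteq\partial_{G_j}\A$. The map $y\mapsto y^+$ is injective, so $|K_j|=|\partial_{H_j}\A|\ge1$. Lemma~\ref{le:remove} carries the induction to $G_{j+1}$. Since $K_j$ settles all of $H_j$, the levels $a_j$ increase strictly and the sweep stops. The empty region $G_{r+1}$ has an empty boundary, which proves Part~1. Part~2 follows, because the acceptable elements of $K_j$ lie in $H_j$.

Finally, suppose that $q\in\Max(G\setminus\A)$ is not the greatest element of $G$ on its line. Then $(q_i+1,q_{-i})$ is in $G$ and is acceptable. It dominates some $p\in\Min(\A)$, whereas $q$ does not. Hence $p_i=q_i+1>a_1$, and Part~3 follows from Parts~1 and~2.
\end{proof}

Part~3 tells us how to record the passage from $y$ to $y^+$. Give $q\in\Max(G\setminus\A)$ the \emph{letter} $j$ if $q_i+1=a_j$ with $j\ge2$, and the letter 1 otherwise. List the elements $q=y^+$ stage by stage, and in lexicographic order of $y$ within a stage. Their letters form the \emph{word} of the sweep.

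\begin{lemma}\label{le:decode}
Suppose that $G$, $i$, the levels $a_2,\dots,a_r$ and the word are given. Then the sets $\A\cap H_1,\dots,\A\cap H_{j-1}$ determine $H_j$, and the sets $\A\cap H_1,\dots,\A\cap H_r$ determine $\A$.
\end{lemma}

\begin{proof}
The region $G_j$ determines $H_j$. From $\A\cap H_j$ we obtain the acceptable elements of $K_j$ and the elements $y\in\Max(H_j\setminus\A)$. For each such $y$, read the next letter. If it is $t\ge2$, then $y^+=(a_t-1,y_{-i})$. If it is 1, then $y^+$ is the greatest element of $G$ on the line through $y$. This gives $K_j$ and $G_{j+1}$. After $r$ stages we know $\Min(\A)$, and hence $\A$.
\end{proof}

\begin{example}
Sweep the partition of Example~\ref{ex:list} with $n=4$ upward along the fourth criterion. In the slice $x_4=0$, the minimal acceptable alternatives are $1000$ and $0110$. The maximal unacceptable ones are $0010$ and $0100$, with $0010^+=0011$ and $0100^+=0100$. Only $0101$ remains unsettled, so $r=2$ and $a_2=1$. The word is $(1,2)$.
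\end{example}

\subsection{The number of partitions with a given boundary size}

Let $D(X,s)$ be the number of monotone partitions of $X$ with boundary size $s$. We bound it by sweeping the slices in turn along the other criteria. The difficulty is that a boundary element may contribute a letter on every criterion. We overcome it by choosing the direction of each sweep so that the number of possible words is controlled by the multinomial coefficient of $|K_1|,\dots,|K_r|$. These coefficients multiply to $s!$ over the whole recursion.

\begin{theorem}\label{th:count}
For every product of chains $X$ with $M$ steps and every $s\ge1$,
\[
D(X,s)\le(s+1)\big[2(s+1)^3M\big]^{s-1}.
\]
\end{theorem}

\begin{proof}
Put $\kappa=2(s+1)^2$ and $M_i=m_1+\dots+m_i$, with $M_0=0$. Say that a nonempty region has \emph{type} $i$ if its elements agree on all criteria $i+1,\dots,n$. Let $\nu_i(u)$ be the maximum, over the regions $G$ of type $i$, of the number of sets $\A$ monotone in $G$ with $|\partial_G\A|=u$. We prove by induction on $i$ that
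\begin{equation}\label{eq:nu}
\nu_i(u)\le2^u\,u!\,(\kappa M_i)^{u-1}\qquad(1\le u\le s),
\end{equation}
where $0^0=1$. A region of type 0 is a single alternative. Hence $\nu_0(1)=2$ and $\nu_0(u)=0$ for $u\ge2$, as required.

Let $G$ have type $i\ge1$ and let $|\partial_G\A|=u$. For $Y\subseteq G$, define the multinomial coefficient
\[
\pi(Y)=\frac{|Y|!}{\prod_{a\in X_i}|\{y\in Y:y_i=a\}|!}.
\]
Sweep $\A$ along criterion $i$, upward if $\pi(\Max(G\setminus\A))\le\pi(\Min(\A))$ and downward otherwise. The slices $H_j$ have type $i-1$. Put $u_j=|K_j|$.

\emph{Sweeps with one stage.} Suppose that a downward sweep has $r=1$. By the dual of Lemma~\ref{le:sweep}.2, all elements of $\Max(G\setminus\A)$ have the same $i$th component. Then $\pi(\Max(G\setminus\A))=1$, and we would have swept upward. So a sweep with one stage is upward. All its letters are 1, and $H_1$ depends only on $G$. By Lemma~\ref{le:decode}, this case accounts for at most $\nu_{i-1}(u)$ sets $\A$.

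\emph{Sweeps with $r\ge2$ stages.} By duality, it is enough to consider upward sweeps and to double the bound. There are at most $m_i^{r-1}$ choices of $a_2,\dots,a_r$. Fix them, and fix $u_1,\dots,u_r$.

The letter of $q$ depends only on $q_i$, and merging classes cannot increase a multinomial coefficient. Hence the number of distinct rearrangements of the word is at most
\begin{equation}\label{eq:key}
\pi(\Max(G\setminus\A))\le\pi(\Min(\A))\le\frac{u!}{u_1!\cdots u_r!}.
\end{equation}
The first inequality is our choice of direction. For the second, Lemma~\ref{le:sweep}.2 shows that $\pi(\Min(\A))$ is the multinomial coefficient of the numbers $|K_j\cap\A|\le u_j$, and a multinomial coefficient is nondecreasing in each of its parts.

For a word of length at most $u$ on $r$ letters, the vector counting the occurrences of each letter takes at most $(u+1)^r$ values. By \eqref{eq:key}, at most $(u+1)^r\,u!/(u_1!\cdots u_r!)$ words can therefore occur. By Lemma~\ref{le:decode}, each of them comes from at most $\prod_j\nu_{i-1}(u_j)$ sets $\A$.

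\emph{Summation.} We have shown that
\[
\nu_i(u)\le\nu_{i-1}(u)+\sum_{r=2}^{u}2\,m_i^{r-1}(u+1)^r
\sum_{\substack{u_1+\dots+u_r=u\\ u_j\ge1}}u!\prod_{j=1}^r\frac{\nu_{i-1}(u_j)}{u_j!}.
\]
For $r\ge2$, we have $2(u+1)^r\le\kappa^{r-1}$. The inner sum has $\binom{u-1}{r-1}$ terms. By induction, each product is at most $2^u(\kappa M_{i-1})^{u-r}$. Hence
\[
\nu_i(u)\le2^u\,u!\,\kappa^{u-1}\sum_{r=1}^{u}\binom{u-1}{r-1}m_i^{r-1}M_{i-1}^{u-r}
=2^u\,u!\,(\kappa M_i)^{u-1}.
\]
This proves \eqref{eq:nu}. The theorem is the case $i=n$, $u=s$, since $2^s\,s!\le(s+1)^s$.
\end{proof}

\begin{remark}
The exponent $s-1$ of $M$ is best possible. On $\{0,1\}^n$, a single limiting profile with $s-1$ components equal to 1 gives a boundary of size $s$, and there are $\binom{n}{s-1}$ such profiles \citep{Kurz}.
\end{remark}

This exponent has a useful consequence. It is an analogue of Tarsi's lemma, according to which a minimal unsatisfiable formula has more clauses than variables \citep{AL}.

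\begin{corollary}\label{cor:tarsi}
If all steps are influential for $\A$, then $M\le s(\A)-1$.
\end{corollary}

\begin{proof}
Let $s=s(\A)$, let $L\ge1$ be an integer and let $X'=\prod_i\{0,\dots,Lm_i\}$. For each step $(i,a)$, choose an integer $t_{i,a}$ with $(a-1)L<t_{i,a}\le aL$. Define $\varphi\colon X'\to X$ by $\varphi(z)_i=|\{a:t_{i,a}\le z_i\}|$.

The fibres of $\varphi$ are nonempty boxes. The boundary of $\varphi^{-1}(\A)$ consists of the least elements of the fibres over $\Min(\A)$ and the greatest elements of the fibres over $\Max(\U)$. So it has size $s$. The influential steps of $\varphi^{-1}(\A)$ are exactly the pairs $(i,t_{i,a})$, so different choices give different partitions. Theorem~\ref{th:count} yields
\[
L^M\le(s+1)\big[2(s+1)^3LM\big]^{s-1}.
\]
Letting $L$ tend to infinity gives $M\le s-1$.
\end{proof}

\subsection{A questioning strategy}

A bound on the number of partitions does not by itself bound the number of questions, since there may be no question that splits the remaining partitions evenly. Our strategy finds one boundary element per round. Each round starts from an alternative chosen so that most components of this element are known in advance.

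\begin{definition}
Let $G$ be a nonempty region. A \emph{probe} in $G$ is a triple $(x,l,h)$ built as follows. For $i=1,\dots,n$ in turn, let $l_i$ and $h_i$ be the least and the greatest value of $z_i$ among the $z\in G$ with $z_j=x_j$ for all $j<i$. Then choose $x_i\in\{l_i,h_i\}$. In a \emph{random probe}, each choice is made by an independent fair coin.

The \emph{deviation} $d(e)$ of a boundary element $e$ is $|\{i:e_i>l_i\}|$ if $e$ is acceptable, and $|\{i:e_i<h_i\}|$ otherwise.
\end{definition}

By construction, $x\in G$. The next lemma adapts the distinction between forced and free variables of \citet{PPZ}. It is also related to the volume inequality of \citet{FK}.

\begin{lemma}\label{le:probe}
Let $\B$ be a monotone partition of $X$ and $K\subseteq\partial\B$. Suppose that the region $G$ of alternatives not settled by $K$ is nonempty. Let $e\in\partial\B$.
\begin{enumerate}
\item If $(x,l,h)$ is a probe in $G$ and $e$ settles $x$, then $e\notin K$. Moreover, $l\le e\le x$ if $e\in\B$, and $x\le e\le h$ otherwise.
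\item For a random probe in $G$, we have $\E\big[2^{d(e)}\,\mathbf 1\{e\text{ settles }x\}\big]\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, suppose that $e\in\B$.

For Part~1, we have $e\notin K$ because $x\in G$. Hence $e\in G$ by Lemma~\ref{le:remove}. The alternative $(x_1,\dots,x_{i-1},e_i,\dots,e_n)$ lies between $e$ and $x$, so it is in $G$. By the definition of $l_i$, we get $e_i\ge l_i$.

For Part~2, let $Z_i=1$ if $e_i\le l_i$, let $Z_i=2$ if $l_i<e_i\le x_i$, and let $Z_i=0$ otherwise. The random variable in the statement is $Z_1\cdots Z_n$. Given the first $i-1$ coins, $l_i$ is fixed and $x_i=l_i$ with probability at least $1/2$. So the conditional expectation of $Z_i$ is at most 1, and the claim follows.
\end{proof}

We combine this lemma with a weighting of the possible partitions, in the spirit of \citet{LW}. Theorem~\ref{th:count} supplies the initial weights.

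\begin{theorem}\label{th:upper}
On every product of chains with $M$ steps, there is a deterministic strategy that elicits each monotone partition $\A$ with at most
\[
s\,\big(2\log M+8\log(s+1)+5\big)
\]
questions, where $s=s(\A)$.
\end{theorem}

\begin{proof}
Call a monotone partition a \emph{candidate} if it is compatible with the answers received so far. Each candidate $\B$ has a positive weight $w(\B)$, and $W$ denotes the total weight of the candidates. The initial weight of $\B$ is
\[
\mu(\B)=\big[2(s(\B)+1)^3M\big]^{-s(\B)}.
\]
By Theorem~\ref{th:count}, we initially have $W\le\sum_{t\ge1}1/(2M(t+1)^2)<1$.

The strategy maintains a set $K$, initially empty, of alternatives of known category that belong to the boundary of every candidate. Let $G$ be the region not settled by $K$. If $G$ is empty, the partition is known. Otherwise the strategy plays the following round.

\emph{Choosing the probe.} By Lemma~\ref{le:probe}.2 and averaging, some probe in $G$ satisfies
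\begin{equation}\label{eq:probe}
\sum_{\B\text{ candidate}}\frac{w(\B)}{s(\B)}\sum_{\substack{e\in\partial\B\\ e\text{ settles }x}}2^{d(e)}\le W.
\end{equation}
Take the first such probe $(x,l,h)$ in some fixed order.

For each candidate $\B$, define an alternative $e(\B)$ as follows. If $x\in\B$, it is the lexicographically first element of $\B$ dominated by $x$. Otherwise, it is the lexicographically last element of $X\setminus\B$ that dominates $x$. In both cases, $e(\B)$ is a boundary element of $\B$ that settles $x$. Multiply $w(\B)$ by $2^{d(e(\B))}/s(\B)$. By \eqref{eq:probe}, this does not increase $W$. No question has been asked yet in this round.

\emph{Finding $e(\A)$.} Ask about $x$. Suppose that it is acceptable, the other case being dual. Write $p=e(\A)$. By Lemma~\ref{le:probe}.1, we have $l\le p\le x$.

Suppose that $p_1,\dots,p_{i-1}$ are known, starting with $i=1$. Consider the walk from
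\[
(p_1,\dots,p_{i-1},x_i,\dots,x_n)\quad\text{down to}\quad(p_1,\dots,p_{i-1},l_i,\dots,l_n)
\]
that lowers component $i$ to $l_i$ one level at a time, then component $i+1$, and so on. Its first element dominates $p$, so it is acceptable. Let $z$ be its last acceptable element. There are two cases.
\begin{itemize}
\item If $p_j=l_j$ for all $j\ge i$, then $z=p$ is the end of the walk.
\item Otherwise, let $j\ge i$ be the first index with $p_j>l_j$. Then
\[
z=(p_1,\dots,p_j,x_{j+1},\dots,x_n).
\]
Indeed, this alternative is on the walk and dominates $p$. Its successor lowers component $j$. That successor is dominated by $x$ and precedes $p$ lexicographically, so it is unacceptable.
\end{itemize}
Hence the position of $z$ on the walk reveals either all of $p$, or the index $j$ together with $p_1,\dots,p_j$. In the second case, we continue with $i=j+1$, unless $j=n$. At most $d(p)+1$ walks are needed.

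To locate $z$, group the candidates according to the position of their last acceptable element on the walk. The nonempty groups are linearly ordered, and one question separates any initial segment of groups from the others. By Lemma~\ref{le:GM}, we find $z$ with at most $2+\log(W/W')$ questions, where $W$ and $W'$ are the total weights before and after this search.

At the end of the round, $e(\B)=p$ for every remaining candidate $\B$. We add $p$ to $K$. It is a new element, by Lemma~\ref{le:probe}.1.

\emph{Counting the questions.} By Lemma~\ref{le:remove}, there are exactly $s$ rounds. Let $T$ be the sum of the deviations of the elements found, each taken in its own round, and put $\Lambda=\log(s^s/\mu(\A))$. At the end, $\A$ is the only candidate and its weight is $\mu(\A)\,2^T/s^s=2^{T-\Lambda}$.

The total weight starts below 1 and never increases. This has two consequences. First, $T\le\Lambda$. Second, the terms $\log(W/W')$, summed over all searches, are at most $\Lambda-T$. There are $s$ questions about probes and at most $T+s$ searches. The number of questions is therefore at most
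\[
s+2(T+s)+(\Lambda-T)\le3s+2\Lambda.
\]
Since $\Lambda\le s\,(\log M+4\log(s+1)+1)$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:exact}
A monotone partition with boundary size $s$, all of whose steps are influential, is elicited by the above strategy with at most $10s\log(s+1)+5s$ questions. Conversely, for every $s\ge3$, every strategy on $\{0,1\}^{s-1}$ asks at least $s\log s-O(s)$ questions on some such partition.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{th:upper} and Corollary~\ref{cor:tarsi}. For the lower bound, a strategy must distinguish the $(s-1)!/2$ partitions of Example~\ref{ex:list}.
\end{proof}

\begin{remark}
\citet{Ehlers} shows that \eqref{eq:classical} is essentially optimal for a few limiting profiles scattered over long scales. This agrees with Theorem~\ref{th:upper}. If $t$ limiting profiles have distinct positive values on each criterion, there are $nt$ influential steps. After merging equivalent levels, Corollary~\ref{cor:tarsi} gives $s>nt$. The factor $n$ in his bound is thus already contained in $s$.
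\end{remark}

\subsection{A lower bound on the competitive ratio}

In Example~\ref{ex:list}, $\log s$ and $\log M$ are of the same order. One might therefore hope for a strategy with $O(s\log M)$ questions, which would match the lower bound of \citet{Kurz}. We now show that there is none. We use partitions that differ from a majority rule on a sparse random set. This set is dense enough to make the boundary much smaller than that of the majority rule, but its elements are hard to find.

\begin{theorem}\label{th:lower}
Let $n$ be sufficiently large and consider any strategy, possibly randomized, on a product of $n$ chains.
\begin{enumerate}
\item On some monotone partition $\A$, it asks at least $\dfrac{s(\A)}{40}\sqrt{\dfrac{n}{\ln n}}$ questions.
\item Let $k$ be an integer with $\ln^3n\le k\le\exp\sqrt{\ln n}$. On some monotone partition $\A$ with $s(\A)\le n^{k+1}$, it asks at least $\dfrac{k\,s(\A)}{210\ln n}$ questions.
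\end{enumerate}
\end{theorem}

\begin{proof}
We may suppose that $X=\{0,1\}^n$. Indeed, a partition of this set extends to any product of $n$ chains by treating all positive levels alike. The boundary size is unchanged, and each question amounts to a question on $\{0,1\}^n$. Call $\sum_ix_i$ the \emph{rank} of $x$.

Let $k$ be any integer with $\ln^3n\le k\le n/2$. Put
\[
V=\binom n{k-1},\quad b=n-k+1,\quad\alpha=\ln\frac{k}{\ln k},\quad\lambda=\ln\frac b\alpha,\quad\beta=\frac\lambda k,\quad\delta=\frac\alpha k.
\]
Since $b\ge k$, for large $n$ we have
\[
1\le\tfrac12\ln k\le\alpha\le\lambda\le\ln n,\qquad\delta\le\beta\le1/\ln^2n,\qquad(1-\beta)^k\le e^{-\lambda}=\alpha/b.
\]

\emph{The random partition.} Let $R$ contain each alternative of rank $k-1$ independently with probability $\beta$. Let $\A$ consist of the alternatives that dominate an element of $R$ or have rank at least $k+1$. Let $S$ be the set of unacceptable alternatives of rank $k$, and let $\A_0$ be the set of all alternatives of rank at least $k$. Then $\A\triangle\A_0=R\cup S$, and
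\[
\E|R|=\beta V,\qquad\E|S|=\frac{Vb}{k}(1-\beta)^k\le\delta V.
\]

\emph{Its boundary.} A boundary element outside $R\cup S$ is of one of three kinds.
\begin{itemize}
\item It has rank $k+1$ and dominates no element of $R$. There are at most $V(b/k)^2$ alternatives of this rank, and each dominates $\binom{k+1}2\ge2k$ alternatives of rank $k-1$. The expected number of such elements is at most $V(b/k)^2(\alpha/b)^2\le\delta V$.

\item It has rank $k-2$ and all its upper neighbours are in $R$. The expected number of such elements is at most $\beta\binom n{k-2}\le\beta V$.

\item It has rank $k-1$, is not in $R$, and each of its $b$ upper neighbours has one of its $k-1$ other lower neighbours in $R$. These $b$ sets of lower neighbours are disjoint. So a given alternative of rank $k-1$ is of this kind with probability at most $\exp(-b(1-\beta)^{k-1})$. Using $\ln(1-\beta)\ge-\beta-\beta^2$, we get
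\[
b(1-\beta)^{k-1}\ge b\,e^{-\lambda-\lambda^2/k}\ge\alpha-\alpha\lambda^2/k\ge\alpha-1.
\]
The expected number of such elements is thus at most $Ve^{1-\alpha}=eV(\ln k)/k\le6\delta V$.
\end{itemize}
Adding up and using $\delta\le\beta$, we obtain
\begin{equation}\label{eq:size}
\E\,s(\A)\le(2\beta+8\delta)V\le5(\beta+\delta)V.
\end{equation}
Moreover, all boundary elements have rank at most $k+1$, so that $s(\A)\le n^{k+1}$ always holds.

\emph{The number of questions.} The partition determines $R$, so $\operatorname{Ent}(\A)\ge V\beta\ln(1/\beta)$. Put
\[
\gamma=\frac{\beta}{\beta+\delta}=\frac{\lambda}{\lambda+\alpha}\ge\frac12,\qquad\theta=e\beta^\gamma\le\frac e{\ln n}\le\frac12.
\]
Then $(\beta+\delta)\ln(1/\theta)=\beta\ln(1/\beta)-(\beta+\delta)$ and $\ln(1/(1-\theta))\le2\theta$. Lemma~\ref{le:entropy} gives $2\theta\,\E Q\ge(\beta+\delta)V$. By \eqref{eq:size},
\[
\E Q\ge\frac{\beta^{-\gamma}}{10e}\,\E\,s(\A)\ge\frac1{28}\Big(\frac k\lambda\Big)^{\gamma}\,\E\,s(\A).
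\]
Hence, on some partition of our family, the strategy asks at least $(k/\lambda)^\gamma s(\A)/28$ questions.

For Part~1, take $k=\lfloor n/2\rfloor$ and use $\gamma\ge1/2$, $\lambda\le\ln n$ and $28\sqrt2<40$. For Part~2, we have $\lambda\ge\frac12\ln n$ for large $n$, so that
\[
(1-\gamma)\ln\frac k\lambda\le\frac{\ln^2k}{\lambda}\le2.
\]
Therefore $(k/\lambda)^\gamma\ge e^{-2}k/\ln n$. It remains to note that $28e^2<210$.
\end{proof}

\begin{remark}
Take $X=\{0,1\}^n$, $k=\lfloor\exp\sqrt{\ln n}\rfloor$ and $\bar s=n^{k+1}$. By Theorems~\ref{th:upper} and~\ref{th:lower}, the best competitive ratio over the partitions with boundary size at most $\bar s$ is $(\log\bar s)^{1-o(1)}$. Here $\log\bar s$ exceeds every fixed power of $\log M$. Thus the factor $\log s$ in Theorem~\ref{th:upper} cannot be replaced by a smaller power of $\log s$, even at the cost of an arbitrary power of $\log M$.
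\end{remark}

\section{Remarks and extensions}\label{se:ext}

\subsection{Optimality on a given set of alternatives}

The lower bound in Corollary~\ref{cor:exact} lets $X$ vary with $s$. The following construction applies to a given $X$.

\begin{proposition}\label{prop:many}
Let $J$ be a nonempty proper subset of $N$ and $M_J=\sum_{i\in J}m_i$. Let $\omega$ be the largest number of elements of $\prod_{i\notin J}X_i$ having the same sum of components. If $4\le s\le8\omega$, at least $M_J^{s/8}$ monotone partitions of $X$ have boundary size at most $s$.
\end{proposition}

\begin{proof}
For a box $Y=\prod_{i\notin J}\{0,\dots,c_i\}$, let $v(Y)$ be the largest number of its elements having the same sum. Raising one $c_i$ by 1 at most doubles $v(Y)$. Grow $Y$ in this way from a single point, and stop as soon as $v=v(Y)\ge s/8$. Then $v\le s/4$. Let $t$ be a sum attained by $v$ elements of $Y$.

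For each $y\in Y$ of sum $t$, choose a step $(i_y,a_y)$ with $i_y\in J$. Declare $(y,z)\in Y\times\prod_{i\in J}X_i$ acceptable if $y$ has sum greater than $t$, or if $y$ has sum $t$ and $z_{i_y}\ge a_y$. The $M_J^v$ choices give distinct monotone partitions.

Each $y$ of sum $t$ contributes at most two boundary elements, and each $y$ of sum $t\pm1$ at most one. The others contribute none. So the boundary size is at most $4v\le s$. Finally, extend the partition to $X$ by treating the levels above $c_i$ like $c_i$. This preserves the boundary size.
\end{proof}

For instance, let $X=\{0,\dots,m\}^n$ and $|J|=\lceil n/2\rceil$. Then $M_J\ge M/2$ and $\omega\ge(m+1)^{\lfloor n/2\rfloor}/(M+1)$. Fix a constant $C$ and suppose that
\[
4\le s\le\min\big\{M^C,\ (m+1)^{\lfloor n/2\rfloor}/M\big\}.
\]
By Proposition~\ref{prop:many} and Theorems~\ref{th:count} and~\ref{th:upper}, the number of partitions with boundary size at most $s$ is $M^{\Theta(s)}$. Eliciting them takes $\Theta(s\log M)$ questions in the worst case.

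\subsection{More than two categories}

Let $f\colon X\to\{1,\dots,c\}$ be a nondecreasing assignment to $c\ge3$ categories. Consider the alternatives that are minimal in a category other than the lowest, or maximal in a category other than the highest, and let $\tau$ be their number. Each of them can be reassigned without violating monotonicity. So checking $f$ requires at least $\tau$ questions.

Consider the monotone partition
\[
\A=\{(x,j)\in X\times\{0,\dots,c-2\}:f(x)+j\ge c\}.
\]
Its minimal acceptable elements are the pairs $(x,c-f(x))$ with $f(x)>1$ and $x$ minimal in its category. Its maximal unacceptable elements are the pairs $(x,c-1-f(x))$ with $f(x)<c$ and $x$ maximal in its category. Hence $s(\A)\le2\tau$. A question about $(x,j)$ is answered by asking for the category of $x$. By Theorem~\ref{th:upper}, $f$ can be elicited with $O(\tau\log(\tau(M+c)))$ questions.

\subsection{Unknown orders and learning from examples}

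We have supposed that the order of each scale is known, as it is in applications of \nTB{}. In the conjoint measurement framework of \citet{BMP}, these orders are revealed by the partition. A partition is then called \emph{linear} if it is monotone for some ordering of the scales.

Theorem~\ref{th:upper} has no counterpart in that setting. On $\{0,1\}^n$, every partition with a single acceptable alternative is linear and has boundary size $n+1$. Finding that alternative takes $2^n-1$ questions in the worst case.

Theorem~\ref{th:count} does carry over. Consider the linear partitions of $X$ with no equivalent levels and with boundary size at most $s$. If there is one, Corollary~\ref{cor:tarsi} shows that the number of orderings of the scales is
\[
\prod_{i\in N}(m_i+1)!\le(M+1)!\le s!.
\]
So there are only $s^{O(s)}$ such partitions. For a class of $F$ partitions containing the true one, $(\ln F+\ln(1/\eta))/\varepsilon$ independent examples ensure, with probability at least $1-\eta$, that every consistent member has error at most $\varepsilon$ \citep{Blumer}. Hence $O((s\log s+\log(1/\eta))/\varepsilon)$ assignment examples suffice, whatever their distribution and even if the orders are unknown.

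\section{Discussion}\label{se:disc}

\subsection{Summary}

A monotone partition that can be checked with $s$ questions can be described with $O(s\log(sM))$ bits, and elicited with a number of questions of the same order. When no levels are equivalent, doing without the oracle costs a factor of order $\log s$ in the worst case, whatever the number of criteria and the precision of the scales. On the other hand, no strategy has a competitive ratio that is polylogarithmic in the number of criteria.

These results only use monotonicity. They apply equally to decision rules, to the winning coalitions of the noncompensatory sorting model, and to the enumeration of Pareto fronts by feasibility tests.

\subsection{Future research}

\emph{Algorithmic questions.} We have counted questions, not computing time. The strategy of Theorem~\ref{th:upper} keeps a weight for every monotone partition and is not usable as it stands. Identifying a monotone Boolean function is polynomially equivalent to dualization \citep{BI}. Can our bound be attained in polynomial time, given a dualization routine?

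\emph{The competitive ratio.} On $\{0,1\}^n$, the best ratio now lies between $\frac1{40}\sqrt{n/\ln n}$ and $n$, for large $n$. We have not determined its exponent.

\emph{Combinatorial questions.} Theorem~\ref{th:count} and Proposition~\ref{prop:many} match when $s$ is at most polynomial in $M$. We do not know whether $D(X,s)\le M^{O(s)}$ holds for all $s$ and all $M\ge2$.

\end{document}
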